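\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Afin}{\mathbb A_{\mathrm{fin}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\new}{{\mathrm{new}}}
\newcommand{\ns}{{\mathrm{ns}}}
\newcommand{\s}{{\mathrm{s}}}
\newcommand{\smt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ese}[equation]{Example}

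\title{Chen's isogeny from the trace of an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dose, Lido, Mercuri and Stirpe decomposed, up to isogeny over $\QQ$, the
Jacobians of the modular curves of mixed Borel and Cartan type and of their
Atkin-Lehner quotients. We give a short proof of their theorem, uniform in the
level and with no separate argument at the prime $2$. The character tables behind
the known proof are replaced by two remarks on matrices of trace zero. One shows
that a non-split Cartan subgroup fixes at most a line in the local representation
of a newform. The other shows that the natural involution of this fixed space has
the same trace as an Atkin-Lehner involution.
\end{abstract}

\maketitle

\section{Introduction}

Many arithmetic questions about a modular curve, such as counting its points over
a finite field, become accessible once one knows which newforms occur in its
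Jacobian. For $X_0(n)$ the answer is given by the theory of Atkin and Lehner
\cite{AL70}. For the non-split Cartan curves of prime level it is given by Chen's
isogenies
\[
\Jac(X_\ns(p))\sim J_0^\new(p^2),\qquad
\Jac(X_\ns^+(p))\sim J_0^\new(p^2)/\langle w_p\rangle .
\]
Dose, Lido, Mercuri and Stirpe \cite[Theorem 3.8]{DLMS23} extended these formulas
to every level and to every mixture of Borel, split and non-split structures, and
used the result to find many curves with a record number of points.

Chen's proof \cite{Che98} relies on the trace formula. Edixhoven \cite{Edi96} and
de Smit and Edixhoven \cite{dSE00} deduced the isogenies from relations between
permutation representations of $\GL_2(\ZZ/p\ZZ)$. Other proofs at prime level are
in \cite{RW18} and \cite{CS18}, and \cite{dSE00} mentions an adelic one by
Chambert-Loir and Sauvageot, which we have not seen. At level $p^e$ one needs two
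relations, each involving $2e$ auxiliary subgroups. They are proved in
\cite{Che04} and \cite{DLM22} by evaluating characters on all the conjugacy
classes of $\GL_2(\ZZ/p^e\ZZ)$, with separate tables for $p=2$. The proof in
\cite{DLMS23} multiplies these relations over the primes dividing the level and
then evaluates the resulting alternating sums over divisors.

In this note we prove the full theorem without those relations. Let $V$ be the
representation of $\PGL_2(\QQ_p)$ attached to a newform, and let $C_\s$ and
$C_\ns$ be a split and a non-split Cartan subgroup of level $p^e$. Their
normalizers induce involutions $\iota$ of $V^{C_\s}$ and $j$ of $V^{C_\ns}$. We
show, in one paragraph each, that
\begin{equation}\label{eq:two}
\tr\big(j\,|\,V^{C_\ns}\big)=\tr\big(\iota\,|\,V^{C_\s}\big)
\qquad\text{and}\qquad \dim V^{C_\ns}\le 1 .
\end{equation}
The trace of $\iota$ is easily found, because up to a sign $\iota$ reverses a
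basis of oldforms. On a space of dimension at most one, the trace of an involution
determines both the dimension and the involution, and the theorem follows. As
background we use the theory of newforms for $\Gamma_0(m)$, in its adelic form,
and Shimura's abelian varieties $A_f$. We need no classification of conjugacy
classes or of local representations, and we do not use Faltings' isogeny theorem.

Several ingredients are known. The inequality in \eqref{eq:two} is a classical
application of Gelfand's trick, see \cite{Wal85} and the survey \cite{Gro91}. The
dimension of $V^{C_\ns}$ can also be obtained from the theory of test vectors of
Gross and Prasad \cite{Gro88}, \cite{GP91}, which builds on \cite{Tun83} and
\cite{Wal85}; for the sign of $j$ see \cite{Pra96}. The equality in
\eqref{eq:two} is a linear combination of the two relations of \cite{Che04} and
\cite{DLM22}, and the passage from fixed vectors to Jacobians is standard, see
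\cite[Section 3.2]{YZZ13}. None of these results is assumed below. Our
contribution is the direct proof of the equality in \eqref{eq:two}, together with
the observation that, by Gelfand's trick, this single equality suffices.

Section \ref{sec:not} defines the curves and states the facts on newforms that we
quote. Section \ref{sec:jac} contains the whole proof. In Section
\ref{sec:other} the same argument is applied to quotients by arbitrary groups of
involutions of Atkin-Lehner type, which gives the later generalization
\cite[Theorem 2.2]{DLMS25}.

\section{Curves of mixed type and their differentials}\label{sec:not}

Let $p$ be a prime. If $p$ is odd, put $t=0$ and let $\xi\in\ZZ_p^\times$ be a
non-square; if $p=2$, put $t=\xi=1$. Consider the matrices
\[
\delta:=\begin{pmatrix}p&0\\0&1\end{pmatrix},\quad
\iota:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\theta:=\begin{pmatrix}0&\xi\\1&t\end{pmatrix},\quad
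j:=\begin{pmatrix}1&t\\0&-1\end{pmatrix}.
\]
The characteristic polynomial $x^2-tx-\xi$ of $\theta$ is irreducible modulo $p$,
so $L:=\QQ_p[\theta]$ is the unramified quadratic extension of $\QQ_p$, with ring
of integers $\ZZ_p[\theta]$. We have $j^2=1$ and $j\theta j=t-\theta$. For
$e\ge1$, let $B^0(p^e)$, $C_\s(p^e)$ and $C_\ns(p^e)$ be the subgroups of
$\GL_2(\ZZ/p^e\ZZ)$ formed, respectively, by the lower triangular matrices, the
diagonal matrices and the matrices $a+b\theta$. Put
\[
C_\s^+(p^e):=C_\s(p^e)\cup C_\s(p^e)\,\iota,\qquad
C_\ns^+(p^e):=C_\ns(p^e)\cup C_\ns(p^e)\,j .
\]
The two non-trivial cosets consist of the invertible matrices of the form
\begin{equation}\label{eq:cosets}
\begin{pmatrix}0&a\\b&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}a&at-b\xi\\b&-a\end{pmatrix},
\end{equation}
respectively. These five groups are those of \cite[Section 2]{DLMS23}.

Let $n=n_0n_{0^+}n_\s n_{\s^+}n_\ns n_{\ns^+}$ be a product of six pairwise coprime
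positive integers. For $p^e\,\|\,n$, let $H_p$ be $B^0(p^e)$, $C_\s(p^e)$,
$C_\s^+(p^e)$, $C_\ns(p^e)$ or $C_\ns^+(p^e)$, according as $p$ divides
$n_0n_{0^+}$, $n_\s$, $n_{\s^+}$, $n_\ns$ or $n_{\ns^+}$. The group
$H:=\prod_pH_p<\GL_2(\ZZ/n\ZZ)$ defines a geometrically connected modular curve
$X_H$ over $\QQ$, and the curve of mixed type is
\begin{equation}\label{eq:X}
X(n_0,n_{0^+},n_\s,n_{\s^+},n_\ns,n_{\ns^+}):=X_H/\langle w_p : p\mid n_{0^+}\rangle .
\end{equation}
Here the Atkin-Lehner involution $w_p$ sends an elliptic curve $E$ with a cyclic
subgroup $D$ of order $p^e$ to $(E/D,E[p^e]/D)$, and transports the rest of the
level structure along $E\to E/D$.

We describe all these curves in a single way. Put $G_p:=\PGL_2(\QQ_p)$ and
$G:=\PGL_2(\Afin)$, where $\Afin$ is the ring of finite adeles of $\QQ$. The group
$\GL_2(\Afin)$ acts on the right, over $\QQ$, on the tower of modular curves of
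full level, and the rational scalars act trivially (see
\cite[Section 6.6]{Shi71}). For a compact open subgroup $U<G$, the quotient of the
tower by the preimage of $U$ is a smooth projective curve $X_U$ over $\QQ$,
possibly geometrically disconnected.

A subgroup of $\GL_2(\ZZ/p^e\ZZ)$ containing the scalars gives a compact open
subgroup of $G_p$, by taking the preimage in $\GL_2(\ZZ_p)$ and then the image in
$G_p$. We use the same symbol for both, and we put $B^0(p^0):=\PGL_2(\ZZ_p)$. The
element $\delta^e\iota=\smt{0}{p^e}{1}{0}$ has order $2$ in $G_p$, normalizes
$B^0(p^e)$ and induces $w_p$. Hence the curve \eqref{eq:X} is $X_U$ for
\begin{equation}\label{eq:U}
U=\prod_pU_p,\qquad U_p:=\begin{cases}
\PGL_2(\ZZ_p), & \text{if }p\nmid n,\\
\langle B^0(p^e),\delta^e\iota\rangle, & \text{if }p\mid n_{0^+}\text{ and }p^e\,\|\,n,\\
H_p, & \text{otherwise.}
\end{cases}
\end{equation}

The group $G$ acts by pull-back on
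\[
\Omega:=\varinjlim_U H^0(X_U,\Omega^1)\otimes_\QQ\CC ,
\]
and $\Omega^U$ is the space of regular differentials on $X_U$ over $\CC$. By a
\emph{newform} we mean a normalized new eigenform $f$ of weight $2$ for some
$\Gamma_0(N_f)$. We write $[f]$ for its Galois orbit,
$\omega_f:=f\,dq/q\in\Omega$ for its differential, and $\varepsilon_p(f)=\pm1$ for
its eigenvalue under $w_p$, with $\varepsilon_p(f):=1$ if $p\nmid N_f$. We quote
the following three standard facts.

\begin{itemize}
\item[(N1)] The translates of $\omega_f$ span an irreducible representation $V_f$
of $G$, and $\Omega=\bigoplus_fV_f$. Each $V_f$ is a restricted tensor product of
irreducible admissible representations $V_{f,p}$ of the groups $G_p$. In
particular $V_f^U=\bigotimes_pV_{f,p}^{U_p}$ for a compact open subgroup
$U=\prod_pU_p$, and every factor is finite dimensional. See
\cite[Section 2]{Del73} or \cite[Section 11]{DI95}.

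\item[(N2)] Let $c=\ord_p(N_f)$. There is a vector $v\in V_{f,p}$ such that
$\delta^c\iota\, v=\varepsilon_p(f)v$ and such that, for each $k\ge0$, the vectors
$\delta^iv$ with $0\le i\le k-c$ form a basis of $V_{f,p}^{B^0(p^k)}$. This is the
basis of oldforms $f(p^iz)$ of \cite[Theorem 5]{AL70} in local form, see
\cite{Cas73} and \cite[Section 2]{Del73}. (Conjugation by $\iota$ passes between
upper and lower triangular matrices.)

\item[(N3)] There is a quotient $A_f$ of $J_0(N_f)$ over $\QQ$ whose regular
differentials have as a basis the $\omega_h$ with $h\in[f]$. The involution $w_p$
acts on $A_f$ as $\varepsilon_p(f)$, and $J_0^\new(m)$ is isogenous over $\QQ$ to
the product of the $A_f$ over the orbits of level $m$. See \cite{Shi73} and
\cite[Section 6.6]{DS05}.
\end{itemize}

Finally, let $K$ be a compact open subgroup of $G$ or of $G_p$, and let $V$ be
$V_f$ or $V_{f,p}$ accordingly. We denote by $P_K\colon V\to V^K$ the projection
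given by averaging over $K$. The translates of a non-zero vector span $V$, by
irreducibility, so
\begin{equation}\label{eq:span}
\text{for each non-zero $u\in V$, the vectors $P_K\,gu$ span $V^K$ as $g$ varies.}
\end{equation}

\section{Jacobians of curves of mixed type and Chen's isogeny at every level}
\label{sec:jac}

The main step is the following lemma, which concerns one newform and one prime.

\begin{lem}\label{lem:local}
Let $f$ be a newform and let $p$ be a prime. Put $V:=V_{f,p}$, $c:=\ord_p(N_f)$ and
$\varepsilon:=\varepsilon_p(f)$. For all $k\ge0$ and $e\ge1$ the following hold.
\begin{enumerate}
\item\label{part:B} The space $V^{B^0(p^k)}$ has dimension $\max(k-c+1,0)$. The
trace of $\delta^k\iota$ on it is $\varepsilon$ if $k-c$ is even and non-negative,
and is $0$ otherwise.
\item\label{part:s} The dimension of $V^{C_\s(p^e)}$ and the trace of $\iota$ on it
are the numbers given by Part~\ref{part:B} for $k=2e$.
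\item\label{part:ns} If $c$ is even and $c\le 2e$, then $V^{C_\ns(p^e)}$ is a line
on which $j$ acts as $\varepsilon$. Otherwise $V^{C_\ns(p^e)}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Part \ref{part:B}. In $G_p$ we have $\iota\delta=\delta^{-1}\iota$. On the basis
of (N2) this gives
\[
\delta^k\iota\,(\delta^iv)=\delta^{k-c-i}\,(\delta^c\iota\,v)
=\varepsilon\,\delta^{k-c-i}v .
\]
Only an index with $2i=k-c$ contributes to the trace.

Part \ref{part:s}. Conjugation by $\delta^e$ multiplies the upper right entry of a
matrix by $p^e$ and divides the lower left entry by $p^e$. Thus, in $G_p$, it takes
$C_\s(p^e)$ onto $B^0(p^{2e})$ and $\iota$ to $\delta^{2e}\iota$.

Part \ref{part:ns}. It is enough to prove the two assertions in \eqref{eq:two}.
Indeed, by Part~\ref{part:s}, the trace of $j$ is then $\varepsilon$ if $c$ is even
and $c\le2e$, and $0$ otherwise. In the first case the space is non-zero, so it is
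a line on which $j$ acts as $\varepsilon$. In the second case it is zero, because
an involution of a line has trace $\pm1$.

\emph{Equality of the traces.} The finite group $\GL_2(\ZZ/p^e\ZZ)$ acts on the
finite dimensional subspace of $V$ fixed by all matrices congruent to $1$ modulo
$p^e$. Let $\chi$ be the character of this representation, and let $(C,w)$ be
either $(C_\s(p^e),\iota)$ or $(C_\ns(p^e),j)$, seen in the finite group. By
\eqref{eq:cosets}, every $h\in Cw$ has trace zero and is not scalar modulo $p$. (If
the second matrix in \eqref{eq:cosets} were scalar modulo $p$, then $p$ would
divide $b$, $at$ and $2a$, hence $a$, and the matrix would not be invertible.) So
there is $y\in(\ZZ/p^e\ZZ)^2$ such that $y,hy$ are independent modulo $p$ and
therefore form a basis. Since $h^2=-\det h$, the matrix of $h$ in this basis is
$\smt{0}{-\det h}{1}{0}$. Moreover, the homomorphism
$\det\colon C\to(\ZZ/p^e\ZZ)^\times$ is onto: this is clear in the split case, and
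in the non-split case it is the surjectivity of the norm on the units of the
unramified extension $L$. Hence $\det$ takes every value equally often on $Cw$, and
\[
\tr\big(w\,|\,V^C\big)=\frac1{\#C}\sum_{h\in Cw}\chi(h)
=\frac1{\#(\ZZ/p^e\ZZ)^\times}\sum_{d\in(\ZZ/p^e\ZZ)^\times}
\chi\begin{pmatrix}0&-d\\1&0\end{pmatrix}.
\]
The right-hand side is the same for both choices of $(C,w)$.

\emph{The bound on the dimension.} Now regard $C:=C_\ns(p^e)$ as a subgroup of
$G_p$. It contains the image of $L^\times=p^\ZZ\,\ZZ_p[\theta]^\times$. Given
$g\in\GL_2(\QQ_p)$, the linear form $x\mapsto\tr(gx)$ on the two-dimensional space
$L$ vanishes at some $x\ne0$, and $x$ is invertible because $L$ is a field. Having
trace zero, $gx$ is its own inverse in $G_p$. So every double coset $CgC=CgxC$ is
stable under inversion. Consider the convolution algebra of compactly supported
functions on $C\backslash G_p/C$. As $G_p$ is unimodular, inversion induces an
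anti-automorphism of this algebra, and we have just seen that it is the identity.
Hence the algebra is commutative. The characteristic function of $CgC$ acts on
$V^C$ as a positive multiple of $P_C\,g$, so these operators commute with each
other. If $V^C\neq0$, they have a common eigenvector $u\in V^C$, and
\eqref{eq:span} gives $V^C=\CC u$.
\end{proof}

The next lemma turns dimensions into isogenies. It is standard, and we include a
proof to show that the isogeny is defined over $\QQ$ and comes from Hecke
correspondences.

\begin{lem}\label{lem:global}
Let $U<G$ be a compact open subgroup such that $X_U$ is geometrically connected,
and put $m_f:=\dim V_f^U$. Then $\Jac(X_U)$ is isogenous over $\QQ$ to
$\prod_{[f]}A_f^{m_f}$.
\end{lem}

\begin{proof}
Fix a newform $f$, and write $X_0(N_f)=X_K$ with $K=\prod_pB^0(p^{\ord_p(N_f)})$.
For $g\in G$, the curve $X_{U\cap gKg^{-1}}$ maps to $X_U$ by projection and to
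$X_K$ by the action of $g$. This correspondence gives a homomorphism
\[
\phi_g\colon\Jac(X_U)\longrightarrow J_0(N_f)\longrightarrow A_f
\]
over $\QQ$. On differentials it is pull-back by $g$ followed by the trace down to
$X_U$, so $\phi_g^*\omega_h$ is a positive multiple of $P_U\,g\omega_h$ for each
$h\in[f]$.

By \eqref{eq:span} we can choose $g_1,\dots,g_{m_f}\in G$ such that the
$P_U\,g_i\omega_f$ form a basis of $V_f^U$. Every $\sigma\in\Aut(\CC)$ acts
semilinearly on $\Omega$ through the factor $\CC$. This action commutes with $G$,
and it sends $\omega_f$ to $\omega_{f^\sigma}$ because the $q$-expansion map of
$X_0(N_f)$ is defined over $\QQ$. Therefore the $P_U\,g_i\omega_h$ form a basis of
$V_h^U$ for every $h\in[f]$.

Make this choice for one $f$ in each orbit; only finitely many $m_f$ are non-zero.
Together the $\phi_{g_i}$ define a homomorphism
$\Jac(X_U)\to\prod_{[f]}A_f^{m_f}$. By (N3) and (N1), it pulls back a basis of the
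regular differentials of the target to a basis of $\bigoplus_hV_h^U=\Omega^U$.
Hence it is an isogeny.
\end{proof}

We state the theorem in the notation of \cite{DLMS23}, where an exponent is a
polynomial in the symbols $w_p$ with non-negative integer coefficients. For
$J=J_0^\new(m)$, one sets $J^{Q+R}:=J^Q\times J^R$, and
$J^{w_{p_1}\cdots w_{p_k}}$ denotes the largest quotient of $J$ on which each
$w_{p_i}$ acts trivially. If $p\nmid m$, then $w_p$ is the identity of $J$.

\begin{thm}[{\cite[Theorem 3.8]{DLMS23}}]\label{th:main}
Let $X$ be the curve \eqref{eq:X}. There is an isogeny over $\QQ$
\[
\Jac(X)\sim\prod_{d}
J_0^\new\big(d_0d_{0^+}d_\s d_{\s^+}d_\ns^2d_{\ns^+}^2\big)^{Q_d},
\]
where $d$ runs over the tuples of divisors $d_0\mid n_0$, $d_{0^+}\mid n_{0^+}$,
$d_\s\mid n_\s^2$, $d_{\s^+}\mid n_{\s^+}^2$, $d_\ns\mid n_\ns$,
$d_{\ns^+}\mid n_{\ns^+}$, and
\[
Q_d:=\sigma_0\bigg(\frac{n_0n_\s^2}{d_0d_\s}\bigg)\,
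\sigma_0^*\bigg(\frac{n_{0^+}n_{\s^+}^2}{d_{0^+}d_{\s^+}}\bigg)
\prod_{p\mid d_{\ns^+}}w_p .
\]
Here $\sigma_0(m)$ counts the positive divisors of $m$ and, with $r_p:=\ord_p(m)$,
\[
\sigma_0^*(m):=\prod_{p\mid n_{0^+}n_{\s^+}}
\begin{cases}
(r_p+1)/2, & \text{if $r_p$ is odd},\\
r_p/2+w_p, & \text{if $r_p$ is even}.
\end{cases}
\]
\end{thm}

\begin{proof}
Let $U$ be as in \eqref{eq:U}. By Lemma \ref{lem:global} and (N1),
\[
\Jac(X)\sim\prod_{[f]}A_f^{m_f},\qquad m_f=\prod_p\dim V_{f,p}^{U_p}.
\]
Put $M:=n_0n_{0^+}(n_\s n_{\s^+}n_\ns n_{\ns^+})^2$. By Lemma \ref{lem:local}, used
with $k=0$ at the primes not dividing $n$, we have $m_f=0$ unless $N_f$ divides $M$
and has even valuation at each prime dividing $n_\ns n_{\ns^+}$. This condition
says that $N_f=d_0d_{0^+}d_\s d_{\s^+}d_\ns^2d_{\ns^+}^2$ for a tuple $d$ as in the
statement, which is then unique.

Suppose that it holds, and put $r_p:=\ord_p(M/N_f)$ and
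$\eta_p:=(1+\varepsilon_p(f))/2$. An involution $w$ of a space $S$ fixes a subspace
of dimension $(\dim S+\tr\,w)/2$. So Lemma \ref{lem:local} gives
\[
\dim V_{f,p}^{U_p}=\begin{cases}
r_p+1, & \text{if }p\mid n_0n_\s,\\
(r_p+1)/2, & \text{if }p\mid n_{0^+}n_{\s^+}\text{ and $r_p$ is odd},\\
r_p/2+\eta_p, & \text{if }p\mid n_{0^+}n_{\s^+}\text{ and $r_p$ is even},\\
\eta_p, & \text{if }p\mid n_{\ns^+},\\
1, & \text{if }p\mid n_\ns\text{ or }p\nmid n.
\end{cases}
\]
Since $\eta_p=1$ for $p\nmid N_f$, the product $m_f$ of these numbers is the value
of $Q_d$ at $w_p=\eta_p$. By (N3), this value is also the exponent of $A_f$ in
$J_0^\new(N_f)^{Q_d}$.
\end{proof}

\begin{rem}
In $\sigma_0^*$, a prime $p\mid n_{0^+}n_{\s^+}$ with $r_p=0$ contributes the factor
$w_p$. This convention is implicit in \cite{DLMS23}, where it is used for the curve
$X_0^+(163)$, and it agrees with \cite[Theorem 2.2]{DLMS25}. The cases $n=n_\ns$
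and $n=n_{\ns^+}$ of the theorem are Chen's isogenies at arbitrary level:
\[
\Jac(X_\ns(n))\sim\prod_{d\mid n}J_0^\new(d^2),\qquad
\Jac(X_\ns^+(n))\sim\prod_{d\mid n}J_0^\new(d^2)/\langle w_p:p\mid d\rangle .
\]
\end{rem}

\begin{ese}
The curve $X_\s(11)\cong X_0(121)$ has genus $6$. The newform of level $11$
contributes two differentials, which $\iota$ exchanges up to sign. The trace is
$0$, so this newform does not occur in $X_\ns(11)$. Each of the four newforms of
level $121$ gives trace $\pm1$ and so occurs once, and exactly one of them has sign
$+1$. We recover the genera $4$ and $1$ of $X_\ns(11)$ and $X_\ns^+(11)$.
\end{ese}

\section{Quotients by other groups of involutions}\label{sec:other}

Since Lemma \ref{lem:local} describes the involutions themselves, it also applies to
groups that are not products over the primes. Take $n=n_0n_\s n_\ns$ and let $H$
and $U$ be as in Section \ref{sec:not}. For $p^e\,\|\,n$, let $\gamma_p\in G_p$ be
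$\delta^e\iota$, $\iota$ or $j$, according as $p$ divides $n_0$, $n_\s$ or $n_\ns$.
These commuting involutions normalize $U$, so the group $W_n<G$ that they generate
acts on $X_H$. Let $D_p(f)$ be the dimension of $V_{f,p}^{H_p}$ and let $\tau_p(f)$
be the trace of $\gamma_p$ on it. Both are given by Lemma \ref{lem:local}.

\begin{prop}
For every subgroup $W<W_n$, the Jacobian of $X_H/W$ is isogenous over $\QQ$ to
$\prod_{[f]}A_f^{m_f}$, where the level of $f$ divides $n_0n_\s^2n_\ns^2$ and
\[
m_f=\sum_{\psi\colon W_n/W\to\{\pm1\}}\ \prod_{p\mid n}
\frac{D_p(f)+\psi(\gamma_p)\,\tau_p(f)}{2},
\]
the sum being taken over the characters of $W_n/W$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:global} to $X_H/W=X_{UW}$. By Lemma \ref{lem:local}, the
space $V_f^U$ is zero unless $N_f\mid n_0n_\s^2n_\ns^2$, and in that case it is
$\bigotimes_{p\mid n}V_{f,p}^{H_p}$. Its $W$-invariants are the sum of the
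eigenspaces of $W_n$ for the characters $\psi$ trivial on $W$. The eigenspace for
$\psi$ is the tensor product of the $\psi(\gamma_p)$-eigenspaces of the $\gamma_p$,
whose dimensions are the factors in the formula.
\end{proof}

For $n_\s=1$ this is \cite[Theorem 2.2]{DLMS25}, which is deduced there from
\cite[Theorem 3.8]{DLMS23}.

\begin{thebibliography}{DLMS25}

\bibitem[AL70]{AL70} A.~O.~L. Atkin and J.~Lehner, \emph{Hecke operators on
$\Gamma_0(m)$}, Math. Ann. \textbf{185} (1970), 134--160.

\bibitem[Cas73]{Cas73} W.~Casselman, \emph{On some results of Atkin and Lehner},
Math. Ann. \textbf{201} (1973), 301--314.

\bibitem[Che98]{Che98} I.~Chen, \emph{The Jacobians of non-split Cartan modular
curves}, Proc. London Math. Soc. (3) \textbf{77} (1998), 1--38.

\bibitem[Che04]{Che04} I.~Chen, \emph{Jacobians of modular curves associated to
normalizers of Cartan subgroups of level $p^n$}, C. R. Math. Acad. Sci. Paris
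\textbf{339} (2004), 187--192.

\bibitem[CS18]{CS18} I.~Chen and P.~Salari Sharif, \emph{An explicit correspondence
of modular curves}, arXiv:1801.04020.

\bibitem[Del73]{Del73} P.~Deligne, \emph{Formes modulaires et repr\'esentations de
$\GL(2)$}, Modular Functions of One Variable II, Lecture Notes in Math., vol.~349,
Springer, 1973, 55--105.

\bibitem[DI95]{DI95} F.~Diamond and J.~Im, \emph{Modular forms and modular curves},
Seminar on Fermat's Last Theorem, CMS Conf. Proc., vol.~17, Amer. Math. Soc., 1995,
39--133.

\bibitem[DLM22]{DLM22} V.~Dose, G.~Lido and P.~Mercuri, \emph{Automorphisms of
Cartan modular curves of prime and composite level}, Algebra Number Theory
\textbf{16} (2022), 1423--1461.

\bibitem[DLMS23]{DLMS23} V.~Dose, G.~Lido, P.~Mercuri and C.~Stirpe, \emph{Modular
curves with many points over finite fields}, J. Algebra \textbf{635} (2023),
790--821; arXiv:1603.07489.

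\bibitem[DLMS25]{DLMS25} V.~Dose, G.~Lido, P.~Mercuri and C.~Stirpe, \emph{Maximal
curves over finite fields and a modular isogeny}, arXiv:2504.18894.

\bibitem[DS05]{DS05} F.~Diamond and J.~Shurman, \emph{A first course in modular
forms}, Grad. Texts in Math., vol.~228, Springer, 2005.

\bibitem[dSE00]{dSE00} B.~de Smit and B.~Edixhoven, \emph{Sur un r\'esultat d'Imin
Chen}, Math. Res. Lett. \textbf{7} (2000), 147--153.

\bibitem[Edi96]{Edi96} B.~Edixhoven, \emph{On a result of Imin Chen},
arXiv:alg-geom/9604008.

\bibitem[GP91]{GP91} B.~H. Gross and D.~Prasad, \emph{Test vectors for linear
forms}, Math. Ann. \textbf{291} (1991), 343--355.

\bibitem[Gro88]{Gro88} B.~H. Gross, \emph{Local orders, root numbers, and modular
curves}, Amer. J. Math. \textbf{110} (1988), 1153--1182.

\bibitem[Gro91]{Gro91} B.~H. Gross, \emph{Some applications of Gelfand pairs to
number theory}, Bull. Amer. Math. Soc. \textbf{24} (1991), 277--301.

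\bibitem[Pra96]{Pra96} D.~Prasad, \emph{Some applications of seesaw duality to
branching laws}, Math. Ann. \textbf{304} (1996), 1--20.

\bibitem[RW18]{RW18} M.~Rebolledo and C.~Wuthrich, \emph{A moduli interpretation
for the non-split Cartan modular curve}, Glasg. Math. J. \textbf{60} (2018),
411--434.

\bibitem[Shi71]{Shi71} G.~Shimura, \emph{Introduction to the arithmetic theory of
automorphic functions}, Iwanami Shoten and Princeton Univ. Press, 1971.

\bibitem[Shi73]{Shi73} G.~Shimura, \emph{On the factors of the jacobian variety of
a modular function field}, J. Math. Soc. Japan \textbf{25} (1973), 523--544.

\bibitem[Tun83]{Tun83} J.~B. Tunnell, \emph{Local $\epsilon$-factors and characters
of $\GL(2)$}, Amer. J. Math. \textbf{105} (1983), 1277--1307.

\bibitem[Wal85]{Wal85} J.-L. Waldspurger, \emph{Sur les valeurs de certaines
fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math.
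\textbf{54} (1985), 173--242.

\bibitem[YZZ13]{YZZ13} X.~Yuan, S.-W. Zhang and W.~Zhang, \emph{The Gross-Zagier
formula on Shimura curves}, Ann. of Math. Stud., vol.~184, Princeton Univ. Press,
2013.

\end{thebibliography}

\end{document}
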